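\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,paralist}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\per}{\barwedge}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Groups of projectivities of arbitrary simplices in Moufang spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
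We determine the special and general projectivity groups of every simplex of every irreducible Moufang spherical building. The residue may be reducible and the diagram need not be simply laced. Both groups are induced by the stabiliser of a pair of opposite simplices. We also give a necessary and sufficient condition for the two groups to coincide. It consists of a comparison of two opposition relations and a parity count of root subsystems of type $\mathsf{B_2}$.
\end{abstract}
\maketitle

\section{Introduction}
Spherical buildings are the geometries of the groups of Lie type. The stabiliser of a simplex $F$ is a parabolic subgroup, and it acts on the residue of $F$ through a Levi subgroup. There is also a purely geometric way to produce automorphisms of that residue, familiar from projective planes: project it along a closed chain of consecutively opposite simplices. All such chains give the \emph{general projectivity group} $\Pi(F)$, and those of even length give the \emph{special projectivity group} $\Pi^+(F)$.

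For generalised polygons these groups were introduced by Knarr \cite{Kna}, and computed for many Moufang polygons in \cite{Kna}, \cite{JV} and \cite[Chapter~8]{VM}. Busch, Schillewaert and Van Maldeghem \cite{BSV} extended the theory to higher rank. They identified $\Pi^+(F)$ with the group induced by a Levi subgroup, and determined both groups when the diagram is simply laced and the residue of $F$ is irreducible. They also gave a sufficient condition and a necessary condition for $\Pi(F)=\Pi^+(F)$, which do not cover all reducible residues. Busch and Van Maldeghem \cite{BV} then treated the irreducible residues in types $\mathsf{B}_r$, $\mathsf{C}_r$ ($r\geq3$) and $\mathsf{F_4}$, and observed that the diagram rule of \cite{BSV} fails there. Two questions remain.
\begin{itemize}
\item What are the two groups when the residue is reducible, as it is for most types?
\item Which rule decides, in every Moufang building, whether they coincide?
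\end{itemize}
We answer both. The first question does not reduce to the irreducible case, because the actions on the components of the residue can be coupled. Here are some instances of our results.
\begin{compactenum}[$(i)$]
\item In type $\mathsf{E_7}$ over a field $\K$, the group $\Pi^+(F)$ is smaller than the full linear group exactly when $\K$ has a non-square and the cotype of $F$ contains $\{2,5,7\}$. There are fifteen such cotypes, of which two are irreducible. For $\{2,5,7\}$ itself we get the triples in $\PGL_2(\K)^3$ whose determinants multiply to a square.
\item In simply laced type, the necessary condition of \cite[Lemma~6.1]{BSV} is also sufficient. For example, the two groups coincide for type $\{1,6,7\}$ in $\mathsf{E_8}$.
\item Among the Moufang polygons, the two groups differ only for one kind of vertex in three families of quadrangles. One of these families consists of the exceptional quadrangles of types $\mathsf{E_6},\mathsf{E_7},\mathsf{E_8}$.
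\end{compactenum}

The key step is to realise the odd projectivities inside the little projective group, as the elements that interchange $F$ with an opposite simplex (Theorem~\ref{A}). It then suffices to compute the action of one such element on the simple root groups. For this we use Tits' lifts of Weyl group elements and a factorisation due to Deodhar \cite{Deo}, see also \cite{BH}. For the special groups we follow the idea of \cite[\S8.1]{BSV}, namely to compute the action of the torus.

\section{Preliminaries and statement of the Main Results}
Our references for buildings are \cite{AB,Tits,TW}.

\subsection{Spherical buildings}
Throughout, $\Delta$ is a thick, irreducible, Moufang spherical building of rank $r\geq2$. The Moufang condition is automatic if $r\geq3$. The type set $I$ is labelled as in \cite{Bou}. Fix an apartment $\Sigma$ and a chamber $C$ in it. Let $W=\<s_i\mid i\in I\>$ be the Weyl group, $\Phi$ the set of roots (one vector for each half-apartment), $\Phi^+$ the positive roots and $\alpha_i$ the simple roots. For $K\subseteq I$, let $\Phi_K$ be the corresponding subsystem, $w_K$ the longest element of its Weyl group, and $\op_K$ the opposition involution of $K$.

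Let $F\subseteq C$ have type $J$, with $\varnothing\neq J\neq I$, and cotype $K=I\setminus J$. Let $F'$ be the simplex of $\Sigma$ opposite $F$, and let $p\colon\Res(F)\to\Res(F')$ be the projection. We call $J$ \emph{self-opposite} if $\op_I(J)=J$. In that case we put
\[w=w_Iw_K,\qquad \pi=\op_I\circ\op_K\colon K\to K.\]
The involution $w$ interchanges $F$ and $F'$, and agrees with $p$ on the chambers of $\Sigma$ through $F$ up to their position in $\Res(F')$; precisely, $p(vC)=wv'C$ with $v'=wvw$, for $v\in\<s_k\mid k\in K\>$. In particular $p(C)=wC$ and $p(w_KC)=w_IC$. We have $w\alpha_k=\alpha_{\pi(k)}$ for $k\in K$. The \emph{inversions} of $w$, that is, the positive roots it makes negative, form the set $\Phi^+\setminus\Phi_K$.

A \emph{$\mathsf{B_2}$-subsystem} is an intersection of $\Phi$ with a plane that consists of exactly eight roots. For $k\in K$ we put
\[c(k)=\text{the number of $\mathsf{B_2}$-subsystems that contain $\alpha_k$ and are not contained in $\Phi_K$.}\]

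\subsection{Groups of projectivities}
For opposite simplices $X,Y$, the projection $\Res(X)\to\Res(Y)$ is a \emph{perspectivity}, written $X\per Y$. A product of perspectivities is a \emph{projectivity}, which is \emph{even} or \emph{odd} according to the number of factors. The projectivities from $F$ to itself form $\Pi(F)$, and the even ones form $\Pi^+(F)$. As in \cite{BSV}, we write $n(J)=[\Pi(F):\Pi^+(F)]\leq2$. If $J$ is not self-opposite, then $n(J)=1$.

\subsection{Root groups and Levi subgroups}
Let $U_\alpha$ be the root groups, $U_i=U_{\alpha_i}$, and $G$ the little projective group, which they generate. Let $H$ be the pointwise stabiliser of $\Sigma$ in $G$. Put
\[M=\<U_\alpha\mid\alpha\in\Phi_K\>,\qquad U_F=\<U_\alpha\mid\alpha\in\Phi^+\setminus\Phi_K\>.\]
We use the following standard facts; see \cite[Chapter~7]{AB}, \cite[24.21]{MPW} and \cite[Chapters~6 and~33]{TW}.
\begin{compactenum}[(F1)]
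\item The unipotent radical $U_F$ is normal in the stabiliser of $F$. It acts trivially on $\Res(F)$ and transitively on the simplices opposite $F$. The Levi subgroup $L$, the stabiliser in $G$ of both $F$ and $F'$, equals $MH$. Each $U_\alpha$, $\alpha\in\Phi_K$, acts faithfully on $\Res(F)$.
\item For $u\in U_\alpha^*=U_\alpha\setminus\{1\}$ there is a unique $\mu(u)\in U_{-\alpha}uU_{-\alpha}$ stabilising $\Sigma$, and it induces the reflection in $\alpha$. The group $H$ is generated by the groups $H_i=\<\mu(u)\mu(u')^{-1}\mid u,u'\in U_i^*\>$. If $i\neq j$ are not joined in the diagram, then $U_{\pm\alpha_i}$ centralises $U_j$.
\item Elements $\mu_i=\mu(u_i)$, $u_i\in U_i^*$, satisfy the braid relations. So each $v\in W$ has a lift $\dot v$, the product of the $\mu_i$ along any reduced word.
\end{compactenum}
An automorphism of $\Res(F)$ stabilising $C$ and $\Sigma\cap\Res(F)$ is determined by its action on the panels of $C$ \cite[4.1.1]{Tits}. We therefore describe it by the way it conjugates the groups $U_k$, $k\in K$.

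\subsection{The Moufang buildings}\label{list}
By \cite{Tits,TW}, $\Delta$ belongs to one of the following overlapping families.

(a) \emph{Split buildings}, that is, those of Chevalley groups over a field $\K$.

(b) \emph{Projective spaces} $\PG(r,\L)$ over a skew field $\L$.

(c) \emph{Embeddable polar spaces.} Let $\sigma$ be an anti-automorphism of $\L$ with $\sigma^2=\id$, let $\epsilon=\pm1$, and let $\Lambda$ be an additive group with
\[\{t-\epsilon t^\sigma\mid t\in\L\}\subseteq\Lambda\subseteq\{t\mid t=-\epsilon t^\sigma\},\qquad a^\sigma\Lambda a\subseteq\Lambda\quad(a\in\L).\]
On $V=V_0\oplus\bigoplus_{j=1}^r(e_j\L\oplus e_{-j}\L)$ consider a sesquilinear form $f(x,y)=f_0(x_0,y_0)+\sum_jx_j^\sigma y_{-j}$. Put $\<x,y\>=f(x,y)+\epsilon f(y,x)^\sigma$ and $q(x)=f(x,x)+\Lambda$, and assume that $q$ is anisotropic on $V_0$. The vertices of type $j$ are the totally singular subspaces of vector dimension $j$. After rescaling, we are either in the \emph{orthogonal} case ($\sigma=\id$, $\epsilon=1$, $\Lambda=0$, $V_0\neq0$) or in the \emph{unitary} case ($\epsilon=-1$, $1\in\Lambda$). The latter includes the symplectic spaces. An orthogonal space is \emph{even} if $\<\,,\>$ has trivial radical and $\dim V_0$ is even or infinite. For $r=2$ this family consists of the quadrangles of quadratic form, involutory and pseudo-quadratic form type.

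(d) \emph{The buildings $\mathsf{F_4}(\K,\A)$ and $\mathsf{C_3}(\K,\A)$.} Here $\A$ is a composition division algebra over $\K$, or a field of characteristic $2$ with $\A^2\subseteq\K\subseteq\A$. It has standard involution $a\mapsto\bar a$ and norm $N(a)=a\bar a$. In $\mathsf{F_4}(\K,\A)$, the groups $U_1,U_2$ are parametrised by $\K$, and $U_3,U_4$ by $\A$. In these coordinates, the residues of types $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$ are $\PG(2,\K)$, the orthogonal quadrangle with $(V_0,q)=(\A,N)$, and $\PG(2,\A)$. For octonion $\A$, the residue of type $\{2,3,4\}$ is the thick non-embeddable polar space $\mathsf{C_3}(\K,\A)$. We keep the labels $2,3,4$ for it.

(e) \emph{The remaining Moufang polygons}: octonion planes, quadrangles of indifferent type and of types $\mathsf{E_6},\mathsf{E_7},\mathsf{E_8},\mathsf{F_4}$, hexagons and octagons.

\smallskip
We call the following nodes, and no others, \emph{twisted}.
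\begin{compactenum}[(T1)]
\item The nodes $1,\ldots,r-1$ of a unitary polar space with $\sigma\neq\id$.
\item The node $r$ of an even orthogonal polar space.
\item The nodes $3$ and $4$ in family (d), if the involution of $\A$ is not the identity.
\item In a quadrangle of type $\mathsf{E_6}$, $\mathsf{E_7}$ or $\mathsf{E_8}$, the node whose root group is the underlying quadratic space of dimension $6$, $8$ or $12$.
\end{compactenum}

\subsection{Main results}
Let $N_F$ be the stabiliser in $G$ of the set $\{F,F'\}$. For $g\in N_F$ we define an automorphism $\rho(g)$ of $\Res(F)$. It is the restriction of $g$ if $g\in L$, and it is $g\circ p$ if $g$ interchanges $F$ and $F'$.

\begin{theo}\label{A}
The map $\rho$ is a homomorphism, $\Pi^+(F)=\rho(L)$ and $\Pi(F)=\rho(N_F)$. If $J$ is self-opposite, then $n(J)=1$ if, and only if, some element of $G$ interchanges $F$ and $F'$ and centralises $M$.
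\end{theo}

The equality $\Pi^+(F)=\rho(L)$ is due to \cite{Kna,BSV,BV}. Our second result is the complete rule for $n(J)$.

\begin{theo}\label{B}
Let $J$ be self-opposite. Then $n(J)=2$ if, and only if, $\pi\neq\id$ or $K$ contains a twisted node $k$ with $c(k)$ odd.
\end{theo}

When $\pi=\id$, the second alternative holds exactly as follows. In (T1), some $k<r$ is an isolated node of $K$. In (T2), $\max J$ is odd and smaller than $r$. In (T3), $3$ or $4$ is an isolated node of $K$, or $K=\{1,2,3\}$. In (T4), $K$ consists of the twisted node.

Now let $\Delta$ be split, with the usual parametrisations $x_k\colon\K\to U_k$. For $t\in(\K^\times)^K$, let $d(t)$ be the diagonal automorphism $x_k(a)\mapsto x_k(t_ka)$ of $\Res(F)$. Together with $\rho(M)$, these generate the direct product $\widehat G_K$ of the full linear type-preserving groups of the components of $\Res(F)$. Write $\K^{\times e}$ for the group of non-zero $e$th powers.

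\begin{theo}\label{C}
Let $\Delta$ be split over $\K$. Then $\Pi^+(F)\unlhd\widehat G_K$ is generated by $\rho(M)$ and the $d(t)$ satisfying the conditions of Table~\ref{T1}, and it contains no other $d(t)$. A condition is imposed only if all indices occurring in it lie in $K$. If $J$ is self-opposite, then $\Pi(F)=\Pi^+(F)\rtimes\<\gamma\>$, where $\gamma\colon x_k(a)\mapsto x_{\pi(k)}(a)$.
\end{theo}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}\hline
Type&Conditions\\\hline
$\mathsf{A}_r$&$\prod_{k\in K}t_k^k\in\K^{\times e}$, where $e=\gcd(J\cup\{r+1\})$\\\hline
$\mathsf{B}_r$&$t_1t_3t_5\cdots\in\K^{\times2}$ (all odd indices up to $r$)\\\hline
$\mathsf{C}_r$&$t_r\in\K^{\times2}$\\\hline
$\mathsf{D}_r$, $r$ even&$t_{r-1}t_r\in\K^{\times2}$;\quad $t_1t_3\cdots t_{r-3}t_{r-1}\in\K^{\times2}$;\quad $t_1t_3\cdots t_{r-3}t_r\in\K^{\times2}$\\\hline
$\mathsf{D}_r$, $r$ odd&$t_{r-1}t_r\in\K^{\times2}$;\quad $(t_1t_3\cdots t_{r-2})^2t_{r-1}t_r^{-1}\in\K^{\times4}$\\\hline
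$\mathsf{E_6}$&$t_1t_3^{-1}t_5t_6^{-1}\in\K^{\times3}$\\\hline
$\mathsf{E_7}$&$t_2t_5t_7\in\K^{\times2}$\\\hline
$\mathsf{E_8},\mathsf{F_4},\mathsf{G_2}$&none\\\hline
\end{tabular}\vspace{.3cm}
\caption{Special projectivity groups in split buildings}\label{T1}
\end{table}

\begin{theo}\label{D}
In the families \emph{(b), (c), (d)} and \emph{(e)}, the groups $\Pi^+(F)$ and $\Pi(F)$ are as given, for every $F$, in Theorems~\ref{proj}, \ref{polar}, \ref{F4} and~\ref{polygon}, respectively.
\end{theo}

\section{General observations and proof of Theorem~\ref{A}}
The first lemma is essentially in \cite{Kna,BSV,BV}. We prove it because we need it for maps between different residues.

\begin{lem}\label{even}
Let $X,Y$ be simplices of type $J$. A map $\Res(X)\to\Res(Y)$ is an even projectivity if, and only if, it is induced by an element of $G$.
\end{lem}
\begin{proof}
For any simplex $T$, let $U_T$ be the unipotent radical of its stabiliser. Automorphisms commute with projections, and $u\in U_T$ is trivial on $\Res(T)$. So if $T$ is opposite $X$, then $u$ induces $X\per T\per uX$. By the transitivity in (F1), every projectivity of length $2$, and hence every even one, is induced by $G$.

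Conversely, let $T$ have type $J$ and let $u\in U_T$. Choose $R$ opposite both $X$ and $T$ \cite[3.30]{Tits}. Then $u$ induces $X\per R\per T\per uR\per uX$. It remains to see that the groups $U_T$ generate $G$. They generate a normal subgroup containing all $U_\alpha$ with $\alpha\notin\Phi_K$. As $W$ is irreducible and $K\neq I$, every root is $W$-conjugate to such an $\alpha$.
\end{proof}

\begin{lem}\label{rigid}
An automorphism of $\Res(F)$ commuting with $M$ is the identity. Consequently, $p$ is the only $M$-equivariant isomorphism $\Res(F)\to\Res(F')$.
\end{lem}
\begin{proof}
The group $\<U_\alpha\mid\alpha\in\Phi_K\cap\Phi^+\>$ is transitive on the chambers of $\Res(F)$ at any given Weyl distance from $C$. By thickness, $C$ is its only fixed chamber there. So the automorphism fixes $C$, and then all chambers, since $M$ is transitive on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
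We have $g\circ p=p\circ g$ for $g\in L$, and $g\circ p=p^{-1}\circ g$ for $g\in N_F\setminus L$. Hence $\rho$ is a homomorphism. By Lemma~\ref{even}, $\rho(g)$ is an even projectivity in the first case and an odd one in the second.

Conversely, by the same lemma, an even self-projectivity of $F$ is induced by some $g\in G$ fixing $F$, and an odd one has the form $g\circ p$ with $gF'=F$. Multiplying $g$ on the left by an element of $U_F$ does not change this map. So we can arrange that $gF'=F'$ in the even case and $gF=F'$ in the odd case. This proves the two equalities.

Let $J$ be self-opposite. Then $n(J)=1$ precisely when $\rho(g)=1$ for some $g\in N_F\setminus L$. If $g\in N_F\setminus L$ centralises $M$, then $\rho(g)=1$ by Lemma~\ref{rigid}. Conversely, suppose $\rho(g)=1$. Then $g$ maps the opposite chambers $C$ and $w_IC$ to $wC$ and $w_KC$. So $g$ stabilises $\Sigma$ and induces $w$ on it. For $\alpha\in\Phi_K$ and $u\in U_\alpha$, the elements $u$ and $gug^{-1}\in U_{w\alpha}$ act in the same way on $\Res(F)$. Hence $w\alpha=\alpha$, and $gug^{-1}=u$ by (F1).
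\end{proof}

\begin{coro}\label{test}
\begin{compactenum}[$(i)$]
\item We have $\Pi^+(F)=\rho(M)\rho(H)$, and $\rho(H)$ is the pointwise stabiliser of $\Sigma\cap\Res(F)$ in $\Pi^+(F)$.
\item If $g\in G$ interchanges $F$ and $F'$, then $\Pi(F)=\<\Pi^+(F),\rho(g)\>$.
\item Let $J$ be self-opposite, and let $g\in G$ stabilise $\Sigma$ and induce $w$. Then $\rho(g)$ fixes $C$ and conjugates $U_k$ to $U_{\pi(k)}$ as $g$ does. If $\pi\neq\id$, then $n(J)=2$. If $\pi=\id$, then $n(J)=1$ if, and only if, some $h\in H$ acts on all $U_k$, $k\in K$, as $g$ does.
\end{compactenum}
\end{coro}
\begin{proof}
An element of $L$ fixing $C$ and $w_KC$ also fixes $p(w_KC)=w_IC$, so it lies in $H$. This gives $(i)$, and $(ii)$ is clear. In $(iii)$ we have $\rho(g)C=w^2C=C$, and $\rho(g)$ permutes the types as $\pi$ does. Since $\Pi^+(F)$ preserves types, $\pi\neq\id$ forces $n(J)=2$. If $\pi=\id$, then $\rho(g)$ fixes $\Sigma\cap\Res(F)$ pointwise and we apply $(i)$.
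\end{proof}

\section{Split buildings---Proof of Theorem~\ref{C}}
Let $P\supseteq Q$ be the weight and root lattices. Let $Q_K$ be the span of the $\alpha_k$, $k\in K$, and put $P_K=P\cap\mathbb{Q}Q_K$. We identify $d(t)$ with the character $\chi\colon Q_K\to\K^\times$, $\alpha_k\mapsto t_k$. The group $H_i$ consists of the elements acting on each $U_\alpha$ by the scalar $a^{\<\alpha,\alpha_i^\vee\>}$, $a\in\K^\times$ \cite{Ste}. The simple coroots form a basis of the dual of $P$. So $\rho(H)$ consists of the characters of $Q_K$ that extend to $P$. As $P/P_K$ is free, these are the characters that extend to $P_K$.

If $\chi$ extends and $\lambda\in P_K$ has order $e$ modulo $Q_K$, then $\chi(e\lambda)\in\K^{\times e}$. These conditions are also sufficient. Indeed, write $P_K/Q_K$ as a direct sum of cyclic groups, with generators $\lambda_j$ of order $e_j$, and send $\lambda_j$ to an $e_j$th root of $\chi(e_j\lambda_j)$.

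It remains to list the $\lambda$. Since $P_K\cap Q=Q_K$, the group $P_K/Q_K$ embeds in $P/Q$. Its image consists of the classes whose coefficients at all $\alpha_j$, $j\in J$, are integers. (This group is known from the study of centres of Levi subgroups; see \cite{Bon}.) In type $\mathsf{A}_r$, the group $P/Q$ is generated by $\frac1{r+1}\sum_ii\alpha_i$, so $P_K/Q_K$ is generated by $\frac1e\sum_{k\in K}k\alpha_k$, with $e$ as in the table. In the other types, the non-zero classes of $P/Q$ are as follows, up to sign \cite[Planches]{Bou}:
\[\begin{array}{ll}
\mathsf{B}_r:&\frac12(\alpha_1+\alpha_3+\alpha_5+\cdots),\\[2pt]
\mathsf{C}_r:&\frac12\alpha_r,\\[2pt]
\mathsf{D}_r,\ r\text{ even}:&\frac12(\alpha_{r-1}+\alpha_r),\quad\frac12(\alpha_1+\alpha_3+\cdots+\alpha_{r-3}+\alpha_i)\ \ (i=r-1,r),\\[2pt]
\mathsf{D}_r,\ r\text{ odd}:&\frac12(\alpha_{r-1}+\alpha_r),\quad\frac12(\alpha_1+\alpha_3+\cdots+\alpha_{r-2})+\frac14(\alpha_{r-1}-\alpha_r),\\[2pt]
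\mathsf{E_6}:&\frac13(\alpha_1-\alpha_3+\alpha_5-\alpha_6),\\[2pt]
\mathsf{E_7}:&\frac12(\alpha_2+\alpha_5+\alpha_7).
\end{array}\]
There are none for $\mathsf{E_8},\mathsf{F_4},\mathsf{G_2}$. This gives Table~\ref{T1}, and Corollary~\ref{test}$(i)$ gives the description of $\Pi^+(F)$. It is normal in $\widehat G_K$ because $\widehat G_K/\rho(M)$ is abelian.

Now let $J$ be self-opposite and take $\mu_i=\mu(x_i(1))$. We recall why $\dot w$ conjugates $x_k(a)$ to $x_{\pi(k)}(a)$; compare \cite[\S9.3]{Spr}. This holds up to a sign that does not depend on the field, so we may work in the simply connected group over $\mathbb{C}$. The element $ws_k=s_{\pi(k)}w$ is longer than $w$, so (F3) gives $\dot w\mu_k\dot w^{-1}=\mu_{\pi(k)}$. A minus sign would give $\mu_{\pi(k)}^{-1}$ instead, which is a different element. Hence $\rho(\dot w)=\gamma$. This is the identity if $\pi=\id$, and otherwise an involution that does not preserve types. Corollary~\ref{test} completes the proof.\qed

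\section{Projective spaces}
Let $\Delta=\PG(V)$ over $\L$, and write $V=V_1\oplus\cdots\oplus V_m$ so that $F$ consists of the subspaces $V_1\oplus\cdots\oplus V_i$, and $F'$ of the subspaces $V_{i+1}\oplus\cdots\oplus V_m$, $1\leq i<m$. Put $d_i=\dim V_i$. The components of $\Res(F)$ are the $\PG(V_i)$ with $d_i\geq2$. Let $Z$ be the centre of $\L^\times$ and $e=\gcd(d_1,\ldots,d_m)$.

\begin{theorem}\label{proj}
If some $d_i$ equals $1$, then $\Pi^+(F)=\prod_{d_i\geq2}\PGL(V_i)$. Otherwise $\Pi^+(F)$ is the kernel of the product of the Dieudonn\'e determinants
\[\textstyle\prod_i\PGL(V_i)\to\L^\times/[\L^\times,\L^\times]Z^e.\]
If $J$ is self-opposite, then $\Pi(F)=\Pi^+(F)\rtimes\<\tau\>$. Here $\tau$ interchanges $\PG(V_i)$ and $\PG(V_{m+1-i})$ by linear maps, and is the identity on the middle component, if there is one. In particular, $n(J)=1$ precisely when $\pi=\id$.
\end{theorem}
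\begin{proof}
The group $L$ is induced by the block diagonal matrices of determinant $1$. A block of size $1$ does not act on the residue and can absorb any determinant. If there is none, then the $i$th block is determined by its action up to a factor $z\in Z$, which multiplies the determinant by $z^{d_i}$. This gives $\Pi^+(F)$.

If $J$ is self-opposite, then $d_i=d_{m+1-i}$. Let $g$ act as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on each $V_i\oplus V_{m+1-i}$, $i<m+1-i$, and as the identity on the middle block. It has determinant $1$ and interchanges $F$ and $F'$. By Lemma~\ref{rigid}, $p$ is the identity on each $\PG(V_i)$, so $\rho(g)=\tau$. Both $\tau$ and $\pi$ are trivial exactly when all blocks other than the middle one have size $1$.
\end{proof}

\section{Polar spaces}\label{secpolar}
Let $\Delta$ be in family (c). Its roots are $\pm\eta_i\pm\eta_j$ and $\pm\eta_j$, with $\alpha_k=\eta_k-\eta_{k+1}$ for $k<r$ and $\alpha_r=\eta_r$. We work with isometries of $V$.

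\subsection{The torus}
Let $\Omega$ be the set of pairs $(v,s)$ with $v\in V_0$ and $0\neq s\in q(v)$. The non-trivial elements of $U_{\eta_j}$ are the Eichler transformations $E_j(v,s)$, $(v,s)\in\Omega$, given by
\[e_{-j}\mapsto e_{-j}+v-e_j\epsilon s,\qquad x\mapsto x-e_j\epsilon\<v,x\>\quad(x\in V_0).\]
Here and below, basis vectors that are not mentioned are fixed. We claim that $\nu_j(v,s):=\mu(E_j(v,s))$ is given by
\begin{equation}\label{nu}
e_j\mapsto-e_{-j}s^{-\sigma},\qquad e_{-j}\mapsto-e_j\epsilon s,\qquad x\mapsto r_{v,s}(x):=x-vs^{-1}\<v,x\>\quad(x\in V_0).
\end{equation}
Indeed, it equals $E'E_j(v,s)E''$ with $E',E''\in U_{-\eta_j}$, it interchanges $e_j\L$ and $e_{-j}\L$, and it preserves $V_0$. The maps $E'$ and $E''$ fix $e_{-j}$, preserve the $e_j$-coordinate, and move vectors of $V_0$ only by multiples of $e_{-j}$. This gives the image of $e_{-j}$, and the image of $e_j$ follows from $\<e_j,e_{-j}\>=1$. If $E''x=x+e_{-j}a$, then the $e_j$-coordinate of $E_j(v,s)E''x$ must vanish. So $a=-s^{-1}\<v,x\>$, and the image of $x$ is $x+va$.

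For $a_1,\ldots,a_r\in\L^\times$ and an isometry $g$ of $V_0$, let $h(a_1,\ldots,a_r;g)$ map $e_j\mapsto e_ja_j$ and $e_{-j}\mapsto e_{-j}a_j^{-\sigma}$, and act as $g$ on $V_0$. Let $R$ be the group generated by the pairs
\[(r_{v,s}r_{v',s'}^{-1},\,ss'^{-1})\quad\text{for }(v,s),(v',s')\in\Omega,\qquad(1,b)\quad\text{for }b\in[\L^\times,\L^\times].\]
This is a form of Wall's spinor norm \cite{Wall}. The groups $H_i$, $i<r$, generate the diagonal subgroup of $\SL_r(\L)$. It consists of the $h(a_1,\ldots,a_r;1)$ with $a_1\cdots a_r\in[\L^\times,\L^\times]$. By \eqref{nu}, $H_r$ is generated by the elements $h(1,\ldots,1,ss'^{-1};r_{v,s}r_{v',s'}^{-1})$. Hence
\begin{equation}\label{H}
H\text{ is induced by the }h(a_1,\ldots,a_r;g)\text{ with }(g,a_1\cdots a_r)\in R.
\end{equation}

In the orthogonal case, $s=q(v)$, and $r_v:=r_{v,s}$ is the reflection in $v$. It is the identity if $v$ lies in the radical. Identifying $U_r$ with $V_0$, conjugation on $U_r$ is then given by
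\begin{equation}\label{act}
h(a_1,\ldots,a_r;g)\colon x\mapsto g(x)a_r,\qquad\nu_j(v,s)\colon x\mapsto r_v(x)\quad(j<r).
\end{equation}
Recall that the algebraic group of similitudes of a non-degenerate quadratic form of even dimension has two components \cite[\S\S12, 13]{KMRT}. The elements of the identity component are called \emph{proper}. Scalars are proper and reflections are not.

\subsection{The projectivity groups}
Write $J=\{j_1<\cdots<j_m\}$, and put $j_0=0$, $d=j_m$ and $d_i=j_i-j_{i-1}$. For $1\leq i\leq m$, let $V_{\pm i}$ be spanned by the $e_{\pm j}$ with $j_{i-1}<j\leq j_i$. Let $V'$ be spanned by $V_0$ and the $e_{\pm j}$ with $j>d$. The components of $\Res(F)$ are the $\PG(V_i)$ with $d_i\geq2$ and, if $d<r$, the polar space of $V'$. Let $\delta_i$ be the polarity of $\PG(V_i)$ defined by $\sum x_j^\sigma y_j$. We extend isometries of $V_0$ to $V'$ by the identity on the $e_{\pm j}$.

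\begin{theorem}\label{polar}
\begin{compactenum}[$(i)$]
\item The group $\Pi^+(F)$ is generated by the little projective groups of the components and the maps in \eqref{H}. If some $d_i$ equals $1$, it is the direct product of $\prod_{d_i\geq2}\PGL(V_i)$ and the group it induces on the polar space of $V'$.
\item The group $\Pi(F)$ is generated by $\Pi^+(F)$ and $\theta=(\delta_1,\ldots,\delta_m,\tau)$. Here $\tau=\id$ in the unitary case, and $\tau=r_v^d$ in the orthogonal case, for any non-zero $v\in V_0$.
\item We have $n(J)=2$ if, and only if, some $d_i\geq3$; or $\sigma\neq\id$ and some $d_i=2$; or $\Delta$ is even orthogonal, $d$ is odd and $d<r$.
\end{compactenum}
\end{theorem}
\begin{proof}
$(i)$ This is Corollary~\ref{test}$(i)$. If $d_i=1$, then the entry $a_{j_i}$ does not act on the residue and can be used to meet the condition in \eqref{H}.

$(ii)$ Take $(v,s)=(0,1)$ in the unitary case and $(v,s)=(v,q(v))$ in the orthogonal case. The element $g=\nu_1(v,s)\cdots\nu_d(v,s)$ interchanges $F$ and $F'$. By Lemma~\ref{rigid}, $p$ maps a subspace $X\leq V_i$ to $X^\perp\cap V_{-i}$, and is the identity on the polar space of $V'$. As $s$ is central, \eqref{nu} gives $\rho(g)=\theta$.

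$(iii)$ If some $d_i\geq3$, then $\theta$ does not preserve types. So let all $d_i\leq2$. For $d_i=2$, the map $\delta_i$ is $z\mapsto-z^{-\sigma}$ in an affine coordinate. If it lies in $\PGL_2(\L)$, then so does $z\mapsto z^\sigma$. The latter fixes $0,1,\infty$, so it is then an inner automorphism of $\L$. Being also an anti-automorphism, it forces $\L$ to be commutative, and hence $\sigma=\id$. Conversely, if $\sigma=\id$, then $\delta_i\in\PSL_2(\L)\leq\rho(M)$. This settles the unitary case, and also the orthogonal case when $d$ is even or $d=r$.

Now let $\Delta$ be orthogonal with $d<r$ odd, so that some $d_i$ equals $1$. By Corollary~\ref{test}$(i)$, $n(J)=1$ precisely when $(1,\ldots,1,r_v)\in\rho(H)$. An isometry of $V'$ fixing all singular points is $\pm1$. To see this, suppose it multiplies $e_r$ by $a$ and $e_{-r}$ by $a^{-1}$. For $x\in V'$ orthogonal to $e_{\pm r}$, the vector $e_{-r}+x-e_rq(x)$ is singular. So $x\mapsto xa^{-1}$ and $q(x)(a-a^{-1})=0$, and $V_0\neq0$ gives $a=\pm1$.

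The first coordinates of the elements of $R$ are the products of an even number of reflections, and the block of size $1$ removes the condition on $a_1\cdots a_r$. Hence $n(J)=1$ if, and only if, $1$ or $-1$ is a product of an odd number of reflections of $V_0$.

Suppose $\Delta$ is not even. If the radical is non-trivial, then the identity is a reflection. Otherwise $\dim V_0$ is odd, the characteristic is not $2$, and $-1$ is the product of the reflections in an orthogonal basis. So $n(J)=1$. Suppose $\Delta$ is even. Then any finitely many vectors of $V_0$ lie in a non-degenerate subspace of finite even dimension. On that subspace $\pm1$ is proper, whereas an odd product of reflections is not. So $n(J)=2$.
\end{proof}

\section{Type $\mathsf{F_4}$ and the non-embeddable polar spaces}
Let $\Delta$ be in family (d). Every type is self-opposite. Write $x_i$ for the parametrisation of $U_i$, and put $\mu_i=\mu(x_i(1))$ and $h_i(a)=\mu(x_i(a))\mu_i^{-1}$. The $h_i(a)$ generate $H_i$ and act as in Table~\ref{T2}. For $\mathsf{C_3}(\K,\A)$, omit the first row and column.

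\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
&$x\in U_1$&$x\in U_2$&$x\in U_3$&$x\in U_4$\\\hline
$h_1(t)$&$t^2x$&$t^{-1}x$&$x$&$x$\\
$h_2(t)$&$t^{-1}x$&$t^2x$&$t^{-1}x$&$x$\\
$h_3(a)$&$x$&$N(a)^{-1}x$&$axa$&$a^{-1}x$\\
$h_4(a)$&$x$&$x$&$xa^{-1}$&$axa$\\\hline
\end{tabular}\vspace{.3cm}
\caption{The action of $H$, with $t\in\K^\times$ and $a\in\A^\times$}\label{T2}
\end{table}

Each entry is computed in a residue of rank $2$. In the planes, one conjugates elementary matrices by diagonal ones. This is legitimate for octonions too, since $a$ and $x$ generate an associative subalgebra. In the quadrangle, one uses \eqref{nu} and \eqref{act}, with $r_1(x)=-\bar x$ and $N(a)r_ar_1(x)=axa$.

Let $\Gamma(\A)$ be the group generated by the left and right multiplications of $\A$. It is generated by the maps $x\mapsto axa$ together with the multiplications on either one side. Let $\PGL_2(\A)$ be the little projective group of the projective line over $\A$, extended by $\Gamma(\A)$.

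\begin{theorem}\label{F4}
\begin{compactenum}[$(i)$]
\item The group $\Pi^+(F)$ is generated by $\rho(M)$ and the maps of Table~\ref{T2}, restricted to the $U_k$ with $k\in K$. For the reducible residues of $\mathsf{F_4}(\K,\A)$ it is
\[\begin{array}{ll}
\PGL_2(\K)\times\PGL_2(\A)&\text{if }K=\{1,3\},\{1,4\},\{2,4\},\\
\PGL_3(\K)\times\PGL_2(\A)&\text{if }K=\{1,2,4\},\\
\PGL_2(\K)\times\PSL_3(\A)\K^\times&\text{if }K=\{1,3,4\}.
\end{array}\]
Here $\PSL_3(\A)\K^\times$ is the little projective group of $\PG(2,\A)$, extended by the homologies with ratio in $\K^\times$. For $K=\{2,4\}$ in $\mathsf{C_3}(\K,\A)$, it is generated by $\rho(M)$ and the pairs $(x\mapsto\lambda x,\varphi)$ with $\varphi\in\Gamma(\A)$ and $N\circ\varphi=\lambda N$.
\item The group $\Pi(F)$ is generated by $\Pi^+(F)$ and the map $\gamma$ that sends $x_k(a)$ to $x_{\pi(k)}(\bar a)$ if $k\in\{3,4\}$ and $c(k)$ is odd, and to $x_{\pi(k)}(a)$ otherwise.
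\item We have $n(J)=1$ if, and only if, $\gamma$ is the identity.
\end{compactenum}
\end{theorem}

We first recall the factorisation of \cite{Deo,BH}, and count its factors. An \emph{elementary step at $i$} is an element $w_{\{i,b\}}s_i$ with $b\neq i$. It maps $\alpha_i$ to a simple root. We call it \emph{quadrangular} if $s_is_b$ has order $4$.

\begin{lem}\label{steps}
Let $k\in K$. Then $w=v_\ell\cdots v_1$, with lengths adding up, where each $v_j$ is an elementary step at the node of the simple root $v_{j-1}\cdots v_1\alpha_k$. Exactly $c(k)$ of the steps are quadrangular.
\end{lem}
\begin{proof}
Suppose $v\neq1$ maps $\alpha_i$ to a simple root. Choose $b$ with $v\alpha_b<0$. Write $v=v'v_1$ with $v_1\in\<s_i,s_b\>$ and $v'$ of minimal length in its coset. Then $v_1\neq1$, and $v'$ maps $\alpha_i$ and $\alpha_b$ to positive roots. Since $v'(v_1\alpha_i)$ is simple, so is $v_1\alpha_i$. The only non-trivial element of $\<s_i,s_b\>$ with this property is $w_{\{i,b\}}s_i$. Induction on the length gives the factorisation.

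The inversions of $w_{\{i,b\}}s_i$ are the positive roots of $\Phi_{\{i,b\}}$ other than $\alpha_i$. Pulling them back, we partition the inversions of $w$ into sets $(\Psi\cap\Phi^+)\setminus\{\alpha_k\}$, one for each step. Here $\Psi$ is the set of roots in a plane through $\alpha_k$, and has the type of the step. The inversions of $w$ form $\Phi^+\setminus\Phi_K$. So the $\Psi$ that occur are exactly those not contained in $\Phi_K$, each occurring once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F4}]
$(i)$ The first assertion is Corollary~\ref{test}$(i)$. For $K=\{1,3\}$, $\{1,4\}$, $\{2,4\}$, $\{1,2,4\}$ and $\{1,3,4\}$, consider respectively
\[h_2(t)h_4(t^{-1}),\quad h_2(t),\quad h_1(t),\quad h_3(t^2)h_4(t),\quad h_2(t^3)h_3(t)^2h_4(t)\qquad(t\in\K^\times).\]
Each acts trivially on the component defined over $\A$. On the component defined over $\K$ it multiplies one root group by $t^{-1}$, $t^{-1}$, $t^{-1}$, $t^{-4}$ and $t^{-3}$, respectively, and centralises the other one if there is one. These scalars cover all classes modulo squares, or modulo cubes in the fourth case. So $\Pi^+(F)$ contains $\PGL_2(\K)\times1$ or $\PGL_3(\K)\times1$, and the second factor is read off from the table. For $\mathsf{C_3}(\K,\A)$ and $K=\{2,4\}$, the rows of the table give the stated pairs, up to square scalars on $U_2$. These scalars come from $H_2\leq M$.

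$(ii)$ By (F3) and Lemma~\ref{steps}, we can compute the action of $\dot w$ on $U_k$ one step at a time. Consider the step $w_{\{i,b\}}s_i$.

If $i$ and $b$ are not joined, the lift $\mu_b$ centralises $U_i$. If they are joined by a simple bond, the lift $\mu_i\mu_b$ sends $x_i(a)$ to $x_b(a)$, by a computation in $\SL_3$ over the field $\K(a)$.

For the quadrangular steps we use Section~\ref{secpolar} with $r=2$. If $(i,b)=(2,3)$, the lift is $(\mu_3\mu_2\mu_3^{-1})\mu_3^2$. The first factor lies in $\<U_{\pm(\eta_1+\eta_2)}\>$, which centralises $U_2$ in an orthogonal quadrangle. The second factor acts trivially by \eqref{nu}. If $(i,b)=(3,2)$, the lift is $(\mu_2\mu_3\mu_2^{-1})\mu_2^2$, which acts on the quadrangle as $\nu_1(1,1)\,h(-1,-1;1)$. By \eqref{act} it acts on $U_3$ as $x\mapsto-r_1(x)=\bar x$. Hence $\rho(\dot w)=\gamma$.

$(iii)$ If $\gamma=\id$, then $n(J)=1$, and if $\pi\neq\id$, then $n(J)=2$. In the remaining case, $\gamma$ acts on some $U_k$ as a non-trivial standard involution. Then $N$ is non-degenerate of even dimension, and $x\mapsto\bar x=-r_1(x)$ is not proper. On the other hand, $H$ acts on $U_k$ through $\Gamma(\A)$. Left and right multiplications are proper, since each kind forms an irreducible algebraic family of similitudes containing the identity. So $n(J)=2$ by Corollary~\ref{test}$(iii)$.
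\end{proof}

\section{Moufang polygons}
Let $\Delta$ be a Moufang $\ell$-gon, with root groups $Y_1,\ldots,Y_{2\ell}$ in cyclic order, $Y_1$ and $Y_\ell$ being the simple ones. We use the commutator relations of \cite[Chapter~16]{TW}. For $u\in Y_1^*$ and $v\in Y_\ell$, let $\varphi_u(v)$ be the $Y_2$-component of $[u,v^{-1}]\in Y_2\cdots Y_{\ell-1}$. By \cite[(6.4)]{TW}, $\varphi_u(v)=\mu(u)^{-1}v\mu(u)$.

\begin{theorem}\label{polygon}
Number the root groups so that $\Res(F)$ has root group $Y_\ell$. Then $\Pi^+(F)$ is generated by $\rho(M)$ and the maps $\varphi_{u'}^{-1}\varphi_u$, $u,u'\in Y_1^*$. We have $n(J)=2$ if, and only if, the node in $K$ is twisted. In case \emph{(T4)}, $\Pi(F)$ is obtained by adjoining a reflection of the quadratic space.
\end{theorem}

For even $\ell$, let $K=\{k\}$ and let $\beta$ be the positive root orthogonal to $\alpha_k$. Then $w$ is the reflection in $\beta$.

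\begin{lem}\label{cycle}
If some $u\in U_\beta^*$ centralises $M$, then $n(J)=1$.
\end{lem}
\begin{proof}
The vertex $uF'$ is opposite $F$. Write $\mu(u)=u'uu''$, where $u',u''\in U_{-\beta}$ fix $F'$. Then $uF'=u'^{-1}F$, which is opposite $F'$ too. The group $M$ fixes $F$, $F'$ and $uF'$, so it commutes with the odd projectivity $F\per F'\per uF'\per F$. This projectivity is the identity by Lemma~\ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polygon}]
The first assertion follows from Corollary~\ref{test}$(i)$, since $H_k\leq M$. Triangles have no self-opposite vertex types, and the quadrangles of family (c) are covered by Theorem~\ref{polar}. In quadrangles of indifferent type, in hexagons and in octagons, the root groups of orthogonal roots commute \cite[(16.4), (16.8), (16.9)]{TW}. So Lemma~\ref{cycle} applies to them.

For the exceptional quadrangles we use the numbering of \cite{TW}. Suppose that $Y_2$ is abelian and $[Y_2,Y_4]\neq1$. We have $[Y_1,Y_2]=1$ and $[[Y_4,Y_1],Y_2]\leq[Y_2Y_3,Y_2]=1$. By the three subgroups lemma, $[Y_2,Y_4]\leq Y_3$ centralises $Y_1$. For $u\in Y_1^*$, the element $\mu(u)$ interchanges $Y_2$ with $Y_4$, and $Y_1$ with $Y_5$. So $[Y_2,Y_4]$ centralises $Y_5$ as well, and Lemma~\ref{cycle} gives $n(J)=1$ for the residue with root group $Y_1$. By \cite[(16.6), (16.7)]{TW}, this argument covers the untwisted node in types $\mathsf{E_6},\mathsf{E_7},\mathsf{E_8}$ and, by symmetry, both nodes in type $\mathsf{F_4}$.

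Only (T4) remains. There $Y_2$ and $Y_4$ are parametrised by a non-degenerate anisotropic quadratic space $(L_0,q)$ of dimension $6$, $8$ or $12$ over an infinite field $\K$. The groups $Y_1$ and $Y_3$ are parametrised by pairs $(a,t)$ with $t\in\K$. By \cite[(16.6)]{TW}, the groups $Y_2$, $Y_4$ and the elements $(0,t)$ of $Y_1$ and $Y_3$ define an orthogonal subquadrangle with $V_0=L_0$. So by \eqref{nu} and \eqref{act}, the torus of $\<Y_4,Y_8\>$ acts on $Y_4$ by proper similitudes, whereas $\mu(u)$, $u\in Y_2^*$, acts on $Y_4$ as a reflection.

For $u=(a,t)\in Y_1^*$, the same relations give $\varphi_u(v)=\theta(a,v)+tv$. Here $\theta(a,\cdot)$ is linear, and
\[q(\theta(a,v)+tv)=q(\theta(a,1)+t)\,q(v),\]
where $1$ is the base point of $L_0$; see \cite[Chapter~13]{TW} and \cite[Chapter~4]{Wei}. This is a polynomial identity in $t$. So over the algebraic closure, the maps $s\theta(a,\cdot)+t$ with non-zero multiplier form an irreducible family of similitudes containing the identity. Hence $\varphi_u$ is proper. Thus all of $H$ acts on $Y_4$ by proper similitudes, and Corollary~\ref{test}$(iii)$ gives $n(J)=2$.
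\end{proof}

This completes the proof of Theorem~\ref{D}.

\section{Proof of Theorem~\ref{B}}
Simply laced buildings have no twisted nodes. For those in families (a) and (b), the claim is contained in Theorems~\ref{C} and~\ref{proj}. For polygons it is Theorem~\ref{polygon}, since $c(k)=1$ in a quadrangle.

In family (c), the $\mathsf{B_2}$-subsystems are spanned by the pairs $\eta_i,\eta_j$. So $c(k)=1$ for $k<d$, $c(k)=0$ for $d<k<r$, and $c(r)=d$ if $d<r$. Moreover, $\pi\neq\id$ precisely when some $d_i\geq3$. The claim is therefore Theorem~\ref{polar}$(iii)$.

In family (d), the claim is Theorem~\ref{F4}$(iii)$. For the explicit form given after Theorem~\ref{B}, note that a short root lies in three $\mathsf{B_2}$-subsystems of $\mathsf{F_4}$ and in one of $\mathsf{C_3}$. Of these, $\Phi_K$ contains two if $K=\{1,2,3\}$, one if $K=\{2,3\}$ or $\{2,3,4\}$, and none otherwise.\qed

\medskip
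We end with two remarks.

\begin{remark}
Our results differ from the arXiv versions of the earlier papers in the following two irreducible cases. For cotype $\{r-2,r-1,r\}$ in $\mathsf{D}_r$ with $r$ odd, we have $\pi=\id$, so the two groups coincide. Row (A3) of \cite[Table~1]{BSV} therefore holds for even $r$ only. For the planes through a line of $\mathsf{C_3}(\K,\A)$, that is, $K=\{2\}$, Table~\ref{T2} gives the elements of $\PGL_2(\K)$ whose determinant is a norm of $\A$. The introduction of \cite{BV} lists the full linear group, which agrees with this when the norm is surjective.
\end{remark}

\begin{remark}
For general pseudo-quadratic forms and for polygons, the groups are given by explicit generators. Their index in the full linear group depends on the arithmetic of the defining forms, and we have not computed it. The value of $n(J)$ is decided in all cases. The only thick irreducible spherical buildings of rank at least $2$ not covered here are the non-Moufang polygons.
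\end{remark}

\end{document}
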